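\documentclass[twocolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,times}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\chain}{\rightsquigarrow}

\begin{document}

\title{Renormalization can be undone when Lorentz invariance is broken}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $c$, $F$, and $a$ theorems make renormalization irreversible in Lorentz invariant theories. Without Lorentz invariance, ground state entanglement can grow along a renormalization group (RG) flow, but this leaves room for monotones that use the dynamics. We show that in $d\geq 2$ spatial dimensions irreversibility itself fails. An explicit relevant, translation invariant perturbation takes three Dirac fermions in $d=2$ to four, with exact Lorentz invariance at both ends. The largest number of Dirac fermions that one such flow can produce from $N$ is of order $N^d$, and we prove both the upper and the lower bound. Finally, with three Dirac fermions as a catalyst, any two free fermion fixed points with isolated nodes are joined in both directions by finite chains of flows if and only if they have the same net chirality. Every additive monotone of these fixed points, static or dynamical, is therefore a multiple of the chiral anomaly.
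\end{abstract}

\maketitle

\section{Introduction}

A Lorentz invariant RG flow cannot be retraced. In $d=1,2,3$ spatial dimensions the entanglement entropy of a ball contains a universal coefficient, called $c$, $F$, or $a$, which is smaller at the infrared (IR) end of a flow than at the ultraviolet (UV) end \cite{Zam,CH,KS,CTT}. For $N$ massless Dirac fermions this coefficient is a positive constant times $N$, so their number cannot increase. Since most quantum matter has no boost symmetry, one would like to know whether anything replaces these theorems. In this paper we answer that question for translation invariant free fermions with isolated nodes in $d\geq2$.

Our starting point is the work of Swingle \cite{Swingle}, who showed by example that quantities built from the ground state alone do not generally decrease. One of his examples leads from a Dirac fermion, through a Fermi surface, to a superconductor with many nodes. It uses irrelevant interactions supplied at the cutoff, a weak coupling pairing analysis, and an assumed equality of two velocities. Ref.~\cite{Swingle} leaves open whether a monotone can be recovered from dynamical information or from extra symmetry.

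Later work points both ways. Holographic entanglement $c$-functions can fail without Lorentz invariance \cite{CD}. Foster and Liu \cite{FL} found that the null energy condition allows metrics which interpolate in either direction between almost arbitrary scaling regions, including one with a larger central charge in the IR, but they did not derive these metrics from a matter action or a field theory. Limit cycles of couplings occur in quantum mechanics \cite{GW}. On the other hand, monotonic quantities have been found for Lifshitz scalars \cite{HMV} and, under geometric hypotheses, for anisotropic holographic flows \cite{CG}. Recent proposals use timelike entanglement, so that the monotone is sensitive to the dynamics \cite{Giat}.

Band theory supplies other precedents. Trigonal warping in bilayer graphene \cite{MF} and periodic potentials \cite{BF} both multiply Dirac cones. However, those cones do not share one light cone, and the perturbations either contain derivatives or break continuous translations. Ref.~\cite{FPPV} bounds the number of Weyl points born from a multifold degeneracy, without requiring them to lie at a common energy.

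To state our results we need some definitions. We consider Hamiltonians $\int d^dx\,\psi^\dagger H(-i\nabla)\psi$, with $H(k)$ a Hermitian matrix of polynomials. A \emph{block} with dynamical exponent $z\geq1$ is such a matrix $h(k)$ which is homogeneous of degree $z$ and invertible for real $k\neq0$. A \emph{fixed point} $X$ is a finite direct sum of blocks, taken up to a constant unitary change of basis. The empty sum $\emptyset$ stands for a gapped system. We write $\lambda X$ for $X$ with its Hamiltonian multiplied by $\lambda$, and $\bar X$ for $-X$. The theory of $N$ Dirac fermions with speed $v$ is the block
\beq
D_N(v)=v\,\alpha\cdot k,\qquad D_N\equiv D_N(1).
\eeq
Here $\alpha_1,\ldots,\alpha_d$ and a mass matrix $\beta$ are Hermitian, anticommute, and square to one. Their size is $s_dN$, where $s_d=2^{\lfloor (d+1)/2\rfloor}$. These conditions fix the block up to a change of basis.

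To make a \emph{flow} $X\to Y$, we split $X$ into blocks and add to each a Hermitian polynomial of lower degree, possibly zero. This is a relevant, local, translation invariant perturbation. Each perturbed block $H$ must be singular at only finitely many \emph{nodes} $k_a$. On the bands that vanish at $k_a$, and in a smooth orthonormal basis, $H(k_a+q)$ must take the form
\beq
H_{\rm eff}(q)=h_a(q)+O(|q|^{z_a+1}),
\eeq
where $h_a$ is a block with exponent $z_a$. The IR fixed point is $Y=\bigoplus_a h_a$. We write $X\chain Y$ if a finite chain of flows leads from $X$ to $Y$.

One quantity is known to be conserved. For odd $d\geq3$, the \emph{chirality} $\nu(X)$ is the Chern number of the negative energy states over the sphere $|k|=1$ \cite{Volovik,Horava}. A Weyl fermion has $\nu=\pm1$, and $\nu$ is the coefficient of the chiral anomaly. For even $d$ we set $\nu=0$.

We ask very little of a \emph{monotone}. It is a real function of fixed points which does not depend on the unit of time, $Q(\lambda X)=Q(X)$ for $\lambda>0$, and which obeys $Q(X)\geq Q(Y)$ whenever $X\to Y$. It may depend on dynamical exponents, velocity ratios, and correlations at unequal times. It need not be continuous or decrease strictly. We call it \emph{additive} if $Q(X\oplus Y)=Q(X)+Q(Y)$, a property shared by $c$, $F$, and $a$.

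Our first result is the replacement for the $F$ and $a$ theorems at the Dirac fixed point. Let $N_{\max}$ be the largest $N'$ for which there is a single flow $D_N\to D_{N'}(v)$. \emph{For every $d\geq2$ there is a constant $C_d>0$ such that}
\beq\label{main1}
C_d\,N^d\leq N_{\max}\leq N(s_dN-1)^{d-1}.
\eeq
Our main result concerns chains. \emph{For $d\geq2$ and any fixed points $X$ and $Y$, we have}
\beq\label{main2}
X\oplus D_3\chain\epsilon\,(Y\oplus D_3)
\eeq
\emph{for some $\epsilon>0$ if and only if $\nu(X)=\nu(Y)$.} The factor $\epsilon$ is a change in the unit of time. Thus three Dirac fermions, which are returned at the end, suffice to undo any flow. We call them a catalyst, borrowing the term from entanglement theory \cite{JP}.

We begin with a six band example that can be checked by hand. We then prove Eq.~(\ref{main1}), using massive Dirac fermions to engineer the low energy Hamiltonian. These two constructions lead to Eq.~(\ref{main2}). Last, we classify the additive monotones, extend the conclusion to some bosonic and interacting theories, and show that a monotone does exist for free fermion flows with rotation symmetry.

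\section{Three Dirac fermions}

Let $d=2$, $\kappa=k_1+ik_2=re^{i\theta}$, and $b=1/\sqrt2$. In units of the scale of the perturbation, take
\beq\label{six}
H(k)=\begin{pmatrix}
b&\kappa&0&0&0&-\frac12\\
\bar\kappa&2b&1&0&0&0\\
0&1&b&\kappa&0&0\\
0&0&\bar\kappa&-b&1&0\\
0&0&0&1&-2b&\kappa\\
-\frac12&0&0&0&\bar\kappa&-b
\end{pmatrix}.
\eeq
This is $D_3$ plus a constant matrix. It has the form of a hopping problem on a ring of six sites. Its characteristic polynomial is therefore a sum over sets of disjoint bonds, plus two terms that wind around the ring. Sorting by the number of $\kappa$ bonds gives
\begin{align}
\det(\omega-H)={}&\omega^2\left(\omega^2-\tfrac92\right)\left(\omega^2-\tfrac34\right)\nonumber\\
&-r^2\left(3\omega^4-\tfrac{15}4\omega^2+\tfrac32\right)\nonumber\\
&+r^4\left(3\omega^2+\tfrac32\right)-r^6+r^3\cos3\theta .
\end{align}
This equals $\omega^6-(\frac{21}4+3r^2)\omega^4+\Psi\omega^2-\Phi$, with
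\begin{align}
\Psi&=\tfrac{27}8+\tfrac{15}4r^2+3r^4,\\
\Phi&=r^2(r-1)^2\left(r^2+2r+\tfrac32\right)+r^3(1-\cos3\theta).
\end{align}

Both terms of $\Phi$ are nonnegative. Hence there are exactly four nodes, at $\kappa=0$ and at the cube roots of unity. Since $\Psi>0$, two bands vanish at each, and to leading order they obey $\omega^2=\Phi/\Psi$. At the origin, $\Phi=\frac32|q|^2+O(|q|^3)$ and $\Psi=\frac{27}8$. At the other nodes, $\Phi=\frac92(\delta r^2+\delta\theta^2)+O(|q|^3)$ and $\Psi=\frac{81}8$. Both ratios equal $\frac49|q|^2$. The linear part of $H_{\rm eff}$ at every node is thus a traceless $2\times2$ matrix with square $\frac49|q|^2$, and
\beq\label{34}
D_3\to D_4(2/3).
\eeq
The four cones are isotropic and untilted, and they have a common speed. The IR theory is a conformal field theory with $F_{IR}=\frac43F_{UV}$.

Three is the smallest number for which a single flow in $d=2$ produces a gain. For $N=1$ a constant matrix only shifts the cone or gives it a mass. For $N=2$, a node carrying two Dirac fermions is a zero of the whole matrix. Then $H=\alpha\cdot(k-k_a)$, which has no other node. A gain would therefore need three distinct nodes, and these lie on a circle or a line. Now $\det H$ has degree at most two in each of $\kappa$ and $\bar\kappa$. It restricts to a trigonometric polynomial of degree at most two on a circle, and to a quartic on a line. With three double zeros the restriction vanishes identically, so the nodes are not isolated.

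The nodes sit at different momenta, and one may ask whether they really act as independent species in real space. They do, for any flow $D_N\to D_{N'}(v)$. Let the columns of $U_a$ be an orthonormal basis of $\ker H(k_a)$. For smooth, compactly supported $g$, define the local modes
\beq
\psi_a(g)=\ell^{-d/2}\int d^dx\,e^{-ik_a\cdot x}\,g(x/\ell)^\dagger U_a^\dagger\psi(x).
\eeq
In momentum space they are concentrated within $1/\ell$ of $k_a$. As $\ell\to\infty$, their anticommutators and ground state correlations vanish for $a\neq a'$. For $a=a'$ they tend to those of the block $h_a$, by dominated convergence.

The mutual information $I$ of two disjoint regions $\Omega_1,\Omega_2$ is the supremum of the mutual information of finite sets of modes in them. For a finite set it is a continuous function of the correlations. Taking the limit first and the supremum second, we find
\beq
\liminf_{\ell\to\infty}I(\ell\Omega_1:\ell\Omega_2)\geq N' I_1(\Omega_1:\Omega_2),
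\eeq
where $I_1$ is the value for one Dirac fermion. The unperturbed theory has $I=NI_1$ at every scale, so the extra species are visible in the ground state.

The example extends to $d>2$. Take $d-1$ anticommuting Hermitian matrices $\gamma_0,\gamma_3,\ldots,\gamma_d$ of size $s_d/2$ that square to one, and form
\beq
\gamma_0\otimes H(k_1,k_2)+\sum_{j\geq3}k_j\,\gamma_j\otimes1 .
\eeq
This is again $D_3$ plus a constant, and its square is $H^2+\sum_{j\geq3}k_j^2$. It flows to four Dirac fermions whose speeds in directions $1$ and $2$ are reduced by the factor $2/3$. Substituting $v_jk_j$ for $k_j$ lets us repeat the step on three fermions with speeds $v_1,\ldots,v_d$ along the axes. Apply it in the planes $(1,2),(2,3),\ldots,(d,1)$, giving the fourth fermion a mass between steps. Each direction is slowed twice, so for every $d\geq2$,
\beq\label{34d}
D_3(v)\chain D_4(4v/9).
\eeq

We next ask how large the gain in a single flow can be.

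\section{Many Dirac fermions}

Consider first the upper bound in Eq.~(\ref{main1}). Let $H=\alpha\cdot k+M$ have size $n=s_dN$ and eigenvalues $\lambda_1(k)\leq\cdots\leq\lambda_n(k)$, and suppose that it flows to $N'$ Dirac fermions. If the kernel at $k_a$ has dimension $n_a$, then $n_a/2$ of the $\lambda_j$ vanish at $k_a$ and are positive elsewhere in a small closed ball around it. Choose the balls disjoint, and choose $E_0>0$ so that these eigenvalues exceed $3E_0$ on the boundary spheres.

We remove band crossings with a lemma of Nuij \cite{Nuij}. If a polynomial of degree $n$ in $\omega$ has only real roots and $\delta\neq0$ is real, then applying $(1+\delta\partial_\omega)^{n-1}$ gives a polynomial with $n$ distinct real roots. Thus
\beq
P(\omega,k)=(1+\delta\partial_\omega)^{n-1}\det(\omega-H(k))
\eeq
has total degree $n$ and distinct, hence smooth, roots $\lambda^\delta_j(k)$. For small $\delta$ they lie within $E_0$ of the $\lambda_j$ on the balls. By Sard's theorem, some $E\in(E_0,2E_0)$ is a regular value of all of them. The interior of ball $a$ then contains $n_a/2$ disjoint, nonempty, compact, smooth hypersurfaces $\lambda_j^\delta=E$. On these, $P(E,k)=0$ and $\nabla_kP\neq0$.

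We count the hypersurfaces by Milnor's method \cite{Milnor}. After a generic rotation of the axes, $k_1$ has only nondegenerate critical points on them, and at least two on each. These are nonsingular solutions of
\beq
P=\partial_{k_2}P=\cdots=\partial_{k_d}P=0
\eeq
at $\omega=E$. B\'ezout's theorem allows at most $n(n-1)^{d-1}$ such solutions. Hence $s_dN'=\sum_an_a\leq n(n-1)^{d-1}$, as claimed.

For $d\geq2$, the only other relevant operators at the Dirac fixed point are pairing terms without derivatives. The same argument applied to the Bogoliubov--de Gennes matrix, which doubles both counts, gives $N'\leq N(2s_dN-1)^{d-1}$. The order $N^d$ thus limits every relevant translation invariant deformation. In particular, the unbounded gain from one Dirac fermion described in Ref.~\cite{Swingle} cannot come from one such deformation.

For the lower bound we will place $m^d$ identical cones on a grid using $O(m)$ fermions. The idea of encoding a computation in a determinant with linear entries is due to Valiant \cite{Valiant}; see Ref.~\cite{HMcV} for symmetric matrices. Our problem has three further constraints. The kinetic term must be that of $D_N$, there must be no unwanted zeros, and all cones must have exactly the same speed.

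Let $\sigma_j=c_j+c_j^\dagger$ act on the Fock space of $d$ auxiliary fermion modes, with dimension $s=2^d$ and vacuum $e$. The $\sigma_j$ anticommute, and $e,\sigma_1e,\ldots,\sigma_de$ are orthonormal. We call a copy of this space a spinor. On any number of spinors set
\beq\label{chiral}
H=\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix},\qquad A=1\otimes\sigma\cdot k+B,
\eeq
where $B$ is any constant complex matrix. This is a relevant perturbation of a Dirac theory with $2s/s_d$ fermions per spinor.

Divide the spinors into a root part and a heavy part,
\beq
A=\begin{pmatrix}\sigma\cdot k+B_0&B_1\\B_2&G(k)\end{pmatrix},
\eeq
with $G$ invertible for all real $k$. Then $H$ is singular exactly where
\beq
f(k)=\sigma\cdot k+B_0-B_1G^{-1}B_2
\eeq
is singular. The matrices
\beq
R=\begin{pmatrix}1\\-G^{-1}B_2\end{pmatrix},\qquad
L=\begin{pmatrix}1\\-(G^\dagger)^{-1}B_1^\dagger\end{pmatrix}
\eeq
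satisfy $AR=\binom f0$ and $A^\dagger L=\binom{f^\dagger}0$. Suppose that $f=O(|q|^z)$ near a node, and that $R^\dagger R$ and $L^\dagger L$ both equal a number $T$ at the node. Then
\beq\label{eff}
H_{\rm eff}=\frac1T\begin{pmatrix}0&f^\dagger\\f&0\end{pmatrix}+O(|q|^{z+1}).
\eeq
To see this, put $U=R\oplus L$, whose columns span $\ker H$ at the node, and let $\Pi$ project on the low bands. Since $HU=O(|q|^z)$ and the other bands are gapped, $(1-\Pi)U=O(|q|^z)$. Therefore $U^\dagger\Pi HU=U^\dagger HU+O(|q|^{2z})$ and $U^\dagger\Pi U=T+O(|q|)$. Evaluating $H$ in the orthonormal basis $\Pi U(U^\dagger\Pi U)^{-1/2}$ gives Eq.~(\ref{eff}).

We build $f$ out of \emph{gates}. A gate is a heavy spinor $\chi$ whose row of $A$ imposes
\beq
(\sigma\cdot k+i)\chi=\xi e .
\eeq
Its input $\xi$ is a constant linear combination of components of the root and of earlier gates. This makes $G$ block triangular and invertible. With $t=1/(1+|k|^2)$, the solution is $\chi=t\xi(\sigma\cdot k-i)e$, so
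\beq\label{gate}
ie^\dagger\chi=t\xi,\quad(\sigma_je)^\dagger\chi=k_jt\xi,\quad\|\chi\|^2=t|\xi|^2 .
\eeq
One gate can therefore multiply a signal by any constant linear combination of $1$, $t$, and $k_jt$. A product $\varphi$ of such factors, all with the same $j$, is computed by a chain with one gate per factor. We call this a circuit in direction $j$. Let the root be one spinor, feed each of its $s$ components into its own copy of the circuit, and add the outputs to the root rows through a constant unitary matrix $V$. This adds $V\varphi(k)$ to $f$.

Such a circuit adds to each of $R^\dagger R$ and $L^\dagger L$ a multiple of the identity that depends only on $k_j$ and $|k|^2$. For $R$ this follows from Eq.~(\ref{gate}). For $L$ we solve the adjoint equations, starting from the last gate. If the root amplitude is $u$, each copy is driven by one component of $V^\dagger u$. Each gate obeys $(\sigma\cdot k-i)\eta=\xi_0e+\xi_1\sigma_je$, where $\xi_0$ and $\xi_1$ are constant combinations of the drive and of $e^\dagger\eta$ for later gates. The claim follows by induction from
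\beq
e^\dagger\eta=t(i\xi_0+k_j\xi_1),\quad\|\eta\|^2=t(|\xi_0|^2+|\xi_1|^2).
\eeq

Our grid consists of the $m^d$ points with every $k_j\in\{\sqrt1,\ldots,\sqrt m\}$. On it, $|k|^2$ takes only the integer values $y=d,\ldots,dm$. Let $p_0(x)=\prod_{l=1}^m(x-\sqrt l)$, let $\Lambda_l$ be the Lagrange basis polynomials for these roots, and define
\beq
p(x)=p_0(x)\sum_{l=1}^m\frac{\Lambda_l(x)^2}{|p_0'(\sqrt l)|}.
\eeq
The sum is positive for real $x$ because $\sum_l\Lambda_l=1$. So $p$ has degree $3m-2$, its only real zeros are the $\sqrt l$, and $p'(\sqrt l)=\pm1$. Let $g(t)$ be the real polynomial of lowest degree such that $t^{3m-2}g(t)=1$ at every $t=1/(1+y)$, and put
\beq
w=\prod_{y=d}^{dm}\left[1-(1+y)t\right]^2 .
\eeq
We choose
\beq\label{f}
f=w\,(\sigma\cdot k+i)+t^{3m-2}g(t)\sum_j\sigma_j\,p(k_j).
\eeq

The difference $f-(\sigma\cdot k+i)$ is the sum of the $2d+1$ terms
\beq
i(w-1),\quad\sigma_jk_j(w-1),\quad\sigma_jt^{3m-2}g(t)p(k_j).
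\eeq
Note that $t$ divides $w-1$. After factoring $w-1$, $g$, and $p$ over the complex numbers, each term is computed by a circuit of at most $3dm$ gates, with $V=1$ or $V=\sigma_j$.

Since $(f-f^\dagger)/2i=w$, the matrix $f$ is invertible wherever $w>0$. Where $w=0$ we have $f=\sum_j\sigma_jp(k_j)$, whose square is $\sum_jp(k_j)^2$. The nodes are therefore exactly the grid points. Because $w$ vanishes there to second order,
\beq\label{flin}
f(k_a+q)=\sum_j\pm\sigma_jq_j+O(|q|^2).
\eeq

It remains to equalize the speeds. So far
\beq
R^\dagger R=1+\sum_jZ_j(k_j,|k|^2)
\eeq
for some scalar functions $Z_j$, and $L^\dagger L$ has the same form. We correct $R^\dagger R$ with \emph{dead ends}, meaning heavy spinors that are fed by the root but do not feed back into it. A dead end changes neither $f$ nor $L^\dagger L$. Attaching one to $A^\dagger$ in place of $A$ changes only $L^\dagger L$. As before we use one copy for each component of the root.

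Fix $j$, and let $\mathcal P$ be the finite set of pairs $(x,y)=(k_j,|k|^2)$ that occur on the grid. We claim that a dead end with at most $m+dm$ spinors per copy can add any prescribed positive function $\Delta$ on $\mathcal P$.

First use $m-1$ gates to produce signals proportional to $(k_jt)^l$ for $l<m$. Scale down their input until their contribution $\Delta_0$ is below $\Delta/2$ on $\mathcal P$. Given real numbers $c_{xy}$, let $P_y$ be the Lagrange interpolant with $P_y(x/(1+y))=c_{xy}$ for all $(x,y)\in\mathcal P$. Its degree is below $m$, so $P_y(k_jt)$ is a constant combination of our signals. For each $y$ add one spinor which, for unit root amplitude, obeys
\beq
(\sigma\cdot k-\sqrt y+i\delta)\chi_y=\sqrt2\,\delta\,P_y(k_jt)\,e .
\eeq
For $\delta>0$ this keeps $G$ invertible. Since $e$ has equal weight in the two eigenspaces of $\sigma\cdot k$,
\beq
\|\chi_y\|^2=P_y(k_jt)^2\sum_\pm\frac{\delta^2}{(|k|\pm\sqrt y)^2+\delta^2}.
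\eeq
The total contribution at $(x,y)\in\mathcal P$ is thus $\Delta_0+c_{xy}^2+\mathcal E_{xy}(c)$. Here $\mathcal E_{xy}$ collects the nonresonant terms. It is a nonnegative quadratic form with coefficients of order $\delta^2$. For small $\delta$, the map
\beq
c_{xy}\mapsto\sqrt{\Delta(x,y)-\Delta_0(x,y)-\mathcal E_{xy}(c)}
\eeq
takes the cube $0\leq c_{xy}\leq\sqrt{\max\Delta}$ continuously into itself. By Brouwer's theorem it has a fixed point, at which the contribution is exactly $\Delta$.

Now take $T$ large and use $\Delta=(T-1)/d-Z_j$ for each $j$. Do the same for $L$. Then $R^\dagger R=L^\dagger L=T$ at every node. By Eqs.~(\ref{eff}) and (\ref{flin}), each node carries $2s/s_d$ Dirac fermions of speed $1/T$. We used $2d+1$ circuits and $2d$ dead ends, so we have a flow $D_N\to D_{N'}(1/T)$ with
\beq
N\leq\frac{2s}{s_d}\left[1+3d(4d+1)s\,m\right],\qquad N'=\frac{2s}{s_d}\,m^d .
\eeq
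For a general $N$, take the largest $m$ that fits and give the unused fermions a mass. If none fits, use the trivial flow. This completes the proof of Eq.~(\ref{main1}).

\section{Catalysis}

We now prove Eq.~(\ref{main2}). The condition $\nu(X)=\nu(Y)$ is necessary by the usual conservation of topological charge. On a large sphere a perturbed block has the chirality of its leading term, and on a small sphere around $k_a$ it has that of $h_a$. Stokes' theorem then gives $\nu(h)=\sum_a\nu(h_a)$. For the converse we need three operations.

The first is annihilation of a conjugate pair. For a block $h$ and any $\lambda,\lambda'>0$, the matrix
\beq
\begin{pmatrix}\lambda h&1\\1&-\lambda'h\end{pmatrix}
\eeq
has determinant $\det(-1-\lambda\lambda'h^2)\neq0$. Hence
\beq\label{ann}
\lambda X\oplus\lambda'\bar X\to\emptyset .
\eeq

The second is multiplication of the catalyst. Apply Eq.~(\ref{34d}) repeatedly, setting one of the four fermions aside each time. This yields arbitrarily many isotropic Dirac fermions, although with different speeds. To match the speeds, couple two of them through
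\beq
\alpha\cdot k\otimes\begin{pmatrix}v_1&0\\0&-v_2\end{pmatrix}+\beta\otimes\zeta\zeta^T,\quad
\zeta=\begin{pmatrix}-\sin\phi\\\cos\phi\end{pmatrix}.
\eeq
The sign of $v_2$ is a choice of basis, since conjugation by $\beta$ reverses $\alpha\cdot k$. For $k\neq0$, represent $\alpha\cdot k/|k|$ and $\beta$ by the first two Pauli matrices. The Hamiltonian is then off-diagonal, with block $|k|\,{\rm diag}(v_1,-v_2)-i\zeta\zeta^T$. The determinant of this block has real part $-v_1v_2|k|^2$, so the only node is $k=0$. There the combination orthogonal to $\zeta$ is one Dirac fermion with speed $v_1\cos^2\phi-v_2\sin^2\phi$. Thus
\beq\label{slow}
D_1(v_1)\oplus D_1(v_2)\to D_1(u),\qquad0<u\leq v_1 .
\eeq
It follows that, for every $N$ and all sufficiently small $u$,
\beq\label{grow}
D_3(v)\chain D_N(u).
\eeq

The third is creation of a conjugate pair. Let $h$ be a block of size $n$ and exponent $z$. In Eq.~(\ref{chiral}) take a root of $n$ spinors and
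\beq
f=(1-t)^z\,1\otimes(\sigma\cdot k+i)+h(tk)\otimes1 .
\eeq
Each entry of $f-1\otimes\sigma\cdot k$ is a polynomial in $t,k_1t,\ldots,k_dt$. By Eq.~(\ref{gate}), each monomial can be produced by its own chain of gates. Since $(f-f^\dagger)/2i=(1-t)^z$, the only node is $k=0$. Near it $(1-t)^z=O(|k|^{2z})$, so $f=h(k)\otimes1+O(|k|^{z+1})$.

Let $Z$ be the value of $R^\dagger R$ at $k=0$, and let $T$ be any sufficiently large number. Add $sn$ dead end gates whose inputs are the components of $(T-Z)^{1/2}$ applied to the root amplitude. Since $t=1$ at the node, this makes $R^\dagger R=T$ there. Treat $L$ likewise. By Eq.~(\ref{eff}) we obtain a flow from some $D_N$, with $N$ independent of $T$, to $s$ copies of $(h\oplus\bar h)/T$. Eq.~(\ref{ann}) removes the spare copies. Do this for every block of $X$ with a common $T$, drawing the fermions from Eq.~(\ref{grow}), and apply Eq.~(\ref{slow}) to six more. For all sufficiently small $\epsilon$ we get
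\beq\label{create}
D_3(v)\chain\epsilon\,(X\oplus\bar X\oplus D_3).
\eeq

These operations already reverse every flow. Write $X\succeq Y$ if, for each $\lambda,v>0$,
\beq
\lambda X\oplus D_3(v)\chain\epsilon\,(Y\oplus D_3)
\eeq
holds for all sufficiently small $\epsilon>0$. This relation is transitive. It is reflexive, since we can create $\epsilon(X\oplus\bar X)$ and annihilate $\epsilon\bar X$ against $\lambda X$. Hence $X\to Y$ implies $X\succeq Y$. It also respects direct sums: duplicate the catalyst by Eq.~(\ref{grow}), run the two chains with a common $\epsilon$, and give one catalyst a mass.

Suppose that $X\to Y$. Changing the sign of the Hamiltonian gives a flow $\bar X\to\bar Y$. Using Eqs.~(\ref{create}) and (\ref{ann}), we find
\beq\label{reverse}
Y\succeq Y\oplus X\oplus\bar X\succeq Y\oplus X\oplus\bar Y\succeq X .
\eeq
Let $X\sim Y$ mean that both $X\succeq Y$ and $Y\succeq X$ hold. We have shown that the two ends of any flow are equivalent in this sense. For example, $(1+|k|^2)^Jh$ is a perturbation of $|k|^{2J}h$ that flows to $h$, so for every integer $J\geq0$,
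\beq\label{raise}
|k|^{2J}h\sim h .
\eeq

To identify the equivalence classes we use Bott periodicity \cite{ABS,Horava}. The invertible Hermitian matrices of a fixed signature retract onto a complex Grassmannian. If there are at least $d$ eigenvalues of each sign, the homotopy group $\pi_{d-1}$ of this space is zero for even $d$. For odd $d$ it is $\mathbb Z$, labeled by $\nu$ and generated by a Weyl fermion.

Let $h$ be a block with exponent $z$ and chirality $\nu$. Let $W_\nu$ consist of $|\nu|$ Weyl fermions of total chirality $\nu$, with $W_0=\emptyset$ and $W_{-\nu}=\bar W_\nu$. If $z$ is even then $\nu=0$, because for odd $d$ the map $k\to-k$ fixes $h$ and reverses the orientation of the sphere. Therefore
\beq
h'=h\oplus(h\oplus\bar h)^{\oplus d}\oplus|k|^{z-1}W_{-\nu}
\eeq
is always a polynomial, and a block with exponent $z$. It has zero chirality and at least $d$ eigenvalues of each sign. Its restriction to the unit sphere consequently extends to a continuous, invertible, Hermitian function on the ball.

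We turn this extension into a relevant perturbation. Regard the ball as the hemisphere $x_0\geq0$ of the sphere $x_0^2+|x|^2=1$ in $\mathbb R^{d+1}$. Call the extension $K$, and continue it to the other hemisphere by $K(-x_0,-x)=(-1)^zK(x_0,x)$. This is consistent on the equator, where $K=h'(x)$.

The function $K-h'(x)$ vanishes on the equator. It is thus a uniform limit of functions $x_0S(x_0,x)$, with $S$ a Hermitian matrix polynomial: cut it off near the equator, divide by $x_0$, and apply the Weierstrass theorem. By averaging we can give $S$ the parity $(-1)^{z-1}$. Multiplying its monomials by powers of $x_0^2+|x|^2$ then makes it homogeneous, of some degree $z+2J-1$, without changing it on the sphere. For a close enough approximation, the homogeneous polynomial
\beq
(x_0^2+|x|^2)^Jh'(x)+x_0S(x_0,x)
\eeq
is invertible on the sphere, and so everywhere except at the origin.

Setting $x_0=1$ and $x=k$ gives $|k|^{2J}h'$ plus terms of lower degree, with no nodes at all. So $|k|^{2J}h'\to\emptyset$. By Eqs.~(\ref{ann}) and (\ref{raise}),
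\beq
h\oplus W_{-\nu}\sim h'\sim|k|^{2J}h'\sim\emptyset .
\eeq
Adding $W_\nu$ to both sides gives $h\sim W_\nu$. Summing over blocks and annihilating opposite Weyl fermions, we get $X\sim W_{\nu(X)}$ for every fixed point $X$. This proves Eq.~(\ref{main2}).

\section{Monotones}

Let $Q$ be any monotone in $d\geq2$. Applying Eq.~(\ref{main2}) in both directions gives
\beq\label{sat}
Q(X\oplus D_3)=Q(Y\oplus D_3)\quad\text{if }\nu(X)=\nu(Y).
\eeq
Once three Dirac fermions are present, a monotone can detect nothing but the anomaly. In particular it takes the same value on every $D_N$ with $N\geq3$.

If $Q$ is additive, the catalyst cancels from Eq.~(\ref{sat}). Then $Q$ is an additive function of the integer $\nu$, so
\beq
Q(X)={\rm const}\times\nu(X).
\eeq
Conversely, each such function is an additive monotone, and it is constant along every flow. Since $\nu$ changes sign under reflection, an additive monotone that is nonnegative, or that agrees on mirror images, vanishes identically.

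This also constrains monotones defined on larger classes of theories. Given a flow $D_N\to D_{N'}(v)$ with $N'>N$ and Hamiltonian $H=\alpha\cdot k+M$, consider $s_dN$ complex scalars with energy
\beq
\int d^dx\left[\pi^\dagger\pi+\phi^\dagger H(-i\nabla)^2\phi\right].
\eeq
Since $H^2=|k|^2+\{\alpha\cdot k,M\}+M^2\geq0$, this is a stable relevant perturbation of the massless theory. Its frequencies are the absolute values of the eigenvalues of $H$, so it flows to $s_dN'$ complex scalars of speed $v$. An additive monotone is thus at most zero on a free scalar. It is also at least zero, because a mass term leads to $\emptyset$.

Now let $X$ be any fixed point, interacting or not, that can be reached from free scalars and Dirac fermions and that can itself flow to $\emptyset$. Then $0\geq Q(X)\geq0$. Granting their standard RG flows, this includes the Wilson--Fisher and Gross--Neveu--Yukawa fixed points in $d=2$.

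We turn finally to extra symmetry. A finite point group does not restore the $F$ or $a$ theorem. The direct sum of $H(\mathcal Rk)$ over the group elements $\mathcal R$ is invariant when the group also permutes the summands, and it has the same ratio $N'/N$ as $H$.

Continuous rotations are different. For a fixed point with blocks of sizes $n_a$ and exponents $z_a$, define
\beq
Q_{\rm deg}=\sum_az_an_a .
\eeq
Suppose that all nodes of a perturbed block $H$, of size $n$ and exponent $z$, lie on one line. On that line $\det H$ is a polynomial of degree exactly $zn$, with a zero of order $z_an_a$ at each node. Hence $Q_{\rm deg}$ cannot increase. The hypothesis always holds in $d=1$. It also holds for rotation invariant flows in $d\geq2$, whose only possible isolated node is $k=0$.

In both cases $Q_{\rm deg}$ is a positive additive monotone, and on Dirac fixed points it is proportional to $c$, $F$, or $a$. It is dynamical, since the ground state does not determine $z$. For instance, in the one dimensional flow of Ref.~\cite{Swingle} from one cubic Fermi point to three linear ones, the coefficient of the entanglement entropy triples while $Q_{\rm deg}$ is unchanged. The restriction $d\geq2$ in Eq.~(\ref{main2}) and the breaking of rotations are therefore both necessary.

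\section{Discussion}

We have found exactly solvable flows between conformal field theories that raise $F$ and $a$ using only relevant, translation invariant couplings, and we have determined the order of the largest possible increase for Dirac fermions. We have also shown that, with a fixed catalyst, the anomaly is the only obstruction to passing between free fermion fixed points with isolated nodes in $d\geq2$. For this class, dynamical information cannot rescue the monotonicity that Ref.~\cite{Swingle} found to fail for the ground state, while rotation symmetry can. Conditional results such as those of Refs.~\cite{CG,Giat} are not contradicted, but any extension of them to general field theories must exclude the flows constructed here.

Our flows are tuned, as flows between critical points usually are. This does not weaken the conclusion, since a monotone must respect tuned flows too. A chain is also a sequence of separate flows, each preserving the translations of its own UV fixed point. A later step may couple fields that arose at different nodes of an earlier one. Indeed, the upper bound in Eq.~(\ref{main1}) shows that long chains cannot in general be merged into one translation invariant flow.

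We do not know the optimal constant in Eq.~(\ref{main1}), or whether a smaller catalyst suffices. Our classification does not include Fermi surfaces, and our positive result is limited to free fermions. The main question left open is whether some extension of $Q_{\rm deg}$ survives interactions when rotations and translations are both preserved.

\end{document}
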